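# A short proof of the Thomas–Fermi asymptotics for Brown–Ravenhall atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassanas and Siedentop's theorem says that the ground state energy of a heavy Brown–Ravenhall atom is, to leading order, the non-relativistic Thomas–Fermi energy. We give a direct proof for every subcritical coupling, with remainder $O(Z^{25/11})$. Relativity is handled by a trace identity for the free Dirac projection and one cut in momentum space. The proof uses no earlier large-$Z$ asymptotics and no property of the Thomas–Fermi minimizer, not even its existence.

## 1. The result

Let $p=-i\nabla$, and let $\alpha_1,\alpha_2,\alpha_3,\alpha_4=\beta$ be the Dirac matrices. The positive spectral projection of the free Dirac operator $c\,\boldsymbol\alpha\cdot p+c^2\beta$ on $L^2(\mathbb R^3;\mathbb C^4)$ is $\Lambda=\Lambda(p)$, where
$$
\Lambda(\xi)=\frac12\Big(1+\sum_{a=1}^4 n_a(\xi)\alpha_a\Big),\qquad n(\xi)=\frac{(\xi,c)}{\sqrt{\xi^2+c^2}}\in S^3 .
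$$
On $\mathfrak H=\operatorname{ran}\Lambda$ the Dirac operator acts as $T(p)+c^2$, where $T(\xi)=\sqrt{c^2\xi^2+c^4}-c^2$. Squaring gives
$$
\frac{\xi^2}{2}=T(\xi)\Big(1+\frac{T(\xi)}{2c^2}\Big). \tag{1}
$$
The Brown–Ravenhall energy $E(c,N,Z)$ is the infimum of
$$
\mathcal E(\psi)=\Big\langle\psi,\Big[\sum_{j=1}^N\Big(T(p_j)-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\Big]\psi\Big\rangle
$$
over normalized $\psi\in H^{1/2}\cap\bigwedge^N\mathfrak H$. The critical value of $Z/c$ is $\kappa_*=2/(\pi/2+2/\pi)<1$.

For $0\le\rho\in L^1\cap L^{5/3}(\mathbb R^3)$ and $a>0$, put
$$
K(\rho)=\frac3{10}(3\pi^2)^{2/3}\int\rho^{5/3},\qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
$$
$$
\mathcal F_a(\rho)=aK(\rho)-Z\int\frac{\rho}{|x|}+D(\rho).
$$
The Thomas–Fermi energy with two spin states is $E_{\rm TF}(N,Z)=\inf\{\mathcal F_1(\rho):\int\rho\le N\}$.

**Theorem.** *Fix $0<\kappa_0<\kappa_*$. There are constants $C$ and $Z_0$, depending only on $\kappa_0$, such that*
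$$
|E(c,N,Z)-E_{\rm TF}(N,Z)|\le CZ^{25/11}
$$
*whenever $Z\ge Z_0$, $1\le N\le Z$ and $Z/c\le\kappa_0$. In particular, for every fixed $\kappa\in(0,\kappa_*)$,*
$$
E(Z/\kappa,Z,Z)=E_{\rm TF}(Z,Z)+o(Z^{7/3}). \tag{2}
$$

The proof also covers $\kappa=0$, read as the Schrödinger atom (Remark 1).

### Previous results

Lieb and Simon [LS] proved the non-relativistic version of (2). Lieb [L1] and Thirring [Th] developed the coherent state approach to it. Sørensen [S] proved the analogue for the Chandrasekhar operator, for $\kappa\le2/\pi$.

Formula (2) is the main theorem of Cassanas and Siedentop [CS]. Their upper bound passes to Pauli spinors, proves three kernel estimates, and then invokes the upper bound of [L1]. Their lower bound uses an exchange hole inequality and two estimates on the hole potential, and then invokes the lower bound of [S]. The latter requires spatial localization of the nonlocal kinetic energy.

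The Chandrasekhar operator is unbounded below for $\kappa>2/\pi$ [H]. Hence this reduction, as written in the arXiv version of [CS], gives the lower bound only for $\kappa\le2/\pi$. Liu [Li] extended the method to ions under the same restriction.

The strongest known result is the Scott correction of Frank, Siedentop and Warzel [FSW]. It implies (2) for all $\kappa\le\kappa_*$, with remainder $O(Z^2)$. Its proof uses the non-relativistic Scott correction and a partial wave analysis of the hydrogenic operator. See [FMS] for a survey.

### What is new

The contribution is the proof. It covers the whole range $\kappa<\kappa_*$ stated in [CS], though not the endpoint or the precision of [FSW]. There are three simplifications.

1. We project the coherent states with $\Lambda$ and sum over all four spinor components. The resulting spin trace equals $2-O(|\xi-\xi'|^2/c^2)$. The constant gives the correct number of spin states, and the remainder cancels the singularity of the Coulomb kernel. This replaces the Pauli spinor reduction, the three kernel estimates and the spin counting argument of [CS].
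2. One cut in momentum space controls the potential near the nucleus. The cut commutes with $T(p)$ and $\Lambda$, so there is no localization error and no loss in the coupling constant.
3. We compare the two variational problems directly. Every density gives a trial state, and every state gives a trial density. The Thomas–Fermi equation and the exchange hole are not needed.

The coherent state framework, including the use of a small fraction of the kinetic energy near the nucleus, comes from [L1, Th]. Smearing the point charges goes back to Onsager [O]. A momentum cut of the kind used here appears in [FSW, §2.1], where it is used to bound hydrogenic eigenvalues.

### Results used without proof

Apart from textbook analysis, we use three standard results. Here $\rho_\gamma$ is the spin-summed density of a trace class operator $\gamma\ge0$ on $L^2(\mathbb R^3;\mathbb C^4)$.

**(A) Positivity of the one-electron operator** [EPS, T]. This is the inequality that makes the model well defined. For $u\in\mathfrak H\cap H^{1/2}$,
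$$
\kappa_*c\,\langle u,|x|^{-1}u\rangle\le\langle u,(T(p)+c^2)u\rangle .
$$

**(B) The Lieb–Thirring inequality** [LT]. If $0\le\gamma\le1$, then $K(\rho_\gamma)\le C\operatorname{tr}(p^2\gamma)$ with a universal constant $C$.

**(C) Lieb's variational principle** [L2]. If $0\le\gamma\le1$ and $\operatorname{tr}\gamma=N$, there is a mixed $N$-fermion state with one-particle density matrix $\gamma$ and Coulomb repulsion at most $D(\rho_\gamma)$.

If in addition $\gamma\le\Lambda$ and $\operatorname{tr}(p^2\gamma)<\infty$, the state in (C) has no particles in $\mathfrak H^\perp$ and has finite kinetic energy. Therefore
$$
E(c,N,Z)\le\operatorname{tr}(T(p)\gamma)-Z\int\frac{\rho_\gamma}{|x|}+D(\rho_\gamma). \tag{3}
$$

## 2. Preliminaries

From now on $C$ denotes constants depending only on $\kappa_0$, and $E_{\rm TF}=E_{\rm TF}(N,Z)$. Note that $N\le Z\le c$. Set
$$
\varepsilon=Z^{-2/33},\qquad r=Z^{-7/11},\qquad R=Z^{25/11},
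$$
and take $Z$ so large that $\varepsilon\le\frac12$. These choices give
$$
\varepsilon Z^{7/3}=Zr^{-2}=\varepsilon^{-3/2}Z^{5/2}r^{1/2}=R,\qquad Zr^{-1}\le r^{-3}\le R .
$$

**The Thomas–Fermi functional.** Young's inequality, together with $\int_{|x|<s}|x|^{-5/2}dx=8\pi s^{1/2}$, gives
$$
Z\int_{|x|<s}\frac\rho{|x|}\le\eta K(\rho)+C\eta^{-3/2}Z^{5/2}s^{1/2}\qquad(\eta,s>0). \tag{4}
$$
Take $\eta=1$ and $s=Z^{-1/3}$, and bound the attraction from $|x|\ge s$ by $ZN/s$. This shows that $-CZ^{7/3}\le E_{\rm TF}\le0$. Moreover,
$$
\inf_{\int\rho=N}\mathcal F_a(\rho)=\inf_{\int\rho\le N}\mathcal F_a(\rho)=a^{-1}E_{\rm TF}=E_{\rm TF}+O(R)\qquad\text{for }a=1\pm\varepsilon. \tag{5}
$$
For the first equality, spread any missing mass uniformly over a ball whose radius tends to infinity. The added density tends to zero in $L^{5/3}$, and its Coulomb potential tends to zero uniformly. The second equality follows from $\mathcal F_a(a^{-3}\rho(\cdot/a))=a^{-1}\mathcal F_1(\rho)$.

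**The bathtub principle.** Let $d\mu=(2\pi)^{-3}dk\,dy$ on $\mathbb R^3\times\mathbb R^3$. If $0\le m(k,y)\le2$ and $\rho(y)=(2\pi)^{-3}\int m\,dk$, then
$$
\int\frac{k^2}2\,m\,d\mu\ge K(\rho). \tag{6}
$$
Indeed, put $k_F(y)=(3\pi^2\rho(y))^{1/3}$ and $m_0=2\cdot\mathbf 1\{|k|\le k_F(y)\}$. Then $m_0$ has the same marginal $\rho$ and gives equality in (6). Now integrate the pointwise inequality $(k^2-k_F^2)(m-m_0)\ge0$.

**Smeared potentials.** Fix a real, radial, $L^2$-normalized $g_1\in C_c^\infty(\{|x|<\frac12\})$. Put
$$
g(x)=r^{-3/2}g_1(x/r),\qquad v=g^2*|x|^{-1},\qquad w=g^2*v .
$$
With the unitary Fourier transform, scaling gives $\|\nabla g\|_2^2=Cr^{-2}$ and $\|\hat g\|_1^2=Cr^{-3}$. Both $g^2$ and $g^2*g^2$ are radial probability densities supported in $\{|x|<r\}$. By Newton's theorem and scaling,
$$
0\le v,w\le\min\{|x|^{-1},Cr^{-1}\},\qquad v=w=|x|^{-1}\ \text{ for }|x|\ge r. \tag{7}
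$$

## 3. Projected coherent states

Let $f_{k,y}(x)=e^{ik\cdot x}g(x-y)$, so that $|\hat f_{k,y}(\xi)|=|\hat g(\xi-k)|$. For scalar $u\in L^2$, Plancherel's theorem gives
$$
\int|\langle f_{k,y},u\rangle|^2\frac{dk}{(2\pi)^3}=(g^2*|u|^2)(y),\qquad
\int|\langle f_{k,y},u\rangle|^2\frac{dy}{(2\pi)^3}=(|\hat g|^2*|\hat u|^2)(k). \tag{8}
$$
Since $|\hat g|^2$ is an even probability density,
$$
\int\xi^2|\hat g(\xi-k)|^2d\xi=k^2+\|\nabla g\|_2^2. \tag{9}
$$
Let $e_1,\dots,e_4$ be the standard basis of $\mathbb C^4$, and define
$$
P_{k,y}=\sum_{s=1}^4|\Lambda f_{k,y}e_s\rangle\langle\Lambda f_{k,y}e_s|\ \ge0 .
$$
By (8), $\int P_{k,y}\,d\mu=\Lambda$ weakly.

**Lemma 1.** *For all $k,y,z\in\mathbb R^3$,*
$$
\operatorname{tr}P_{k,y}=2,\qquad \operatorname{tr}(p^2P_{k,y})=2\big(k^2+\|\nabla g\|_2^2\big),
$$
$$
\big|\operatorname{tr}\big(|x-z|^{-1}P_{k,y}\big)-2v(y-z)\big|\le Cc^{-2}r^{-3}.
$$

*Proof.* Since $\operatorname{tr}\alpha_a=0$ and $\operatorname{tr}\alpha_a\alpha_b=4\delta_{ab}$,
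$$
\operatorname{tr}_{\mathbb C^4}\big[\Lambda(\xi)\Lambda(\xi')\big]=1+n(\xi)\cdot n(\xi')=2-\tfrac12|n(\xi)-n(\xi')|^2. \tag{10}
$$
The case $\xi=\xi'$, together with (9), gives the two identities. Next, in momentum space,
$$
\operatorname{tr}\big(|x-z|^{-1}P_{k,y}\big)=\frac1{2\pi^2}\iint\frac{e^{-i(\xi-\xi')\cdot z}}{|\xi-\xi'|^2}\,\overline{\hat f_{k,y}(\xi)}\,\hat f_{k,y}(\xi')\operatorname{tr}_{\mathbb C^4}\big[\Lambda(\xi)\Lambda(\xi')\big]\,d\xi\,d\xi' .
$$
The constant $2$ in (10) contributes $2\langle f_{k,y},|x-z|^{-1}f_{k,y}\rangle=2v(y-z)$.

The derivative of $X\mapsto X/|X|$ has norm $1/|X|$, so $|n(\xi)-n(\xi')|\le|\xi-\xi'|/c$. The last term in (10) therefore cancels the denominator. Its contribution has modulus at most $(4\pi^2c^2)^{-1}\|\hat g\|_1^2=Cc^{-2}r^{-3}$. ∎

## 4. The upper bound

Take any $0\le\rho\in L^1\cap L^{5/3}$ with $\int\rho=N$, and set
$$
\gamma=\int_{|k|\le(3\pi^2\rho(y))^{1/3}}P_{k,y}\,d\mu,\qquad\sigma=\rho*g^2 .
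$$
Then $0\le\gamma\le\Lambda$. On the region of integration, the $y$-marginal of $2\,d\mu$ is $\rho(y)\,dy$. Integrate the three statements of Lemma 1 over this region. Using $T\le\xi^2/2$ and the case of equality in (6), we get
$$
\operatorname{tr}\gamma=N,\qquad\operatorname{tr}(T(p)\gamma)\le K(\rho)+CNr^{-2},\qquad\|\phi\|_\infty\le CNc^{-2}r^{-3},
$$
where $\phi=(\rho_\gamma-\sigma)*|x|^{-1}$.

Replacing $\rho_\gamma$ by $\sigma$ changes the two Coulomb terms of (3) by at most
$$
Z|\phi(0)|+\frac12\int(\rho_\gamma+\sigma)|\phi|\le CZ^2c^{-2}r^{-3}\le Cr^{-3}.
$$
By (7),
$$
D(\sigma)=\frac12\iint\rho(x)w(x-y)\rho(y)\,dx\,dy\le D(\rho),\qquad\int\frac\sigma{|x|}=\int\rho v\ge\int_{|x|\ge r}\frac\rho{|x|}.
$$
Thus (3) yields
$$
E(c,N,Z)\le\mathcal F_1(\rho)+Z\int_{|x|<r}\frac\rho{|x|}+C\big(Zr^{-2}+r^{-3}\big). \tag{11}
$$
By (4) with $\eta=\varepsilon$ and $s=r$, the right side is at most $\mathcal F_{1+\varepsilon}(\rho)+CR$. Taking the infimum over $\rho$ and using (5) gives
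$$
E(c,N,Z)\le E_{\rm TF}+CR .
$$

## 5. The lower bound

We need only a bounded part of the kinetic energy to produce the Thomas–Fermi term, namely
$$
t(\xi)=\tfrac12\min\{(1-\varepsilon)\xi^2,\ \varepsilon Z^2\}.
$$
The rest controls the potential near the nucleus.

**Lemma 2.** *If $0\le\gamma\le\Lambda$ is trace class and $\operatorname{tr}(T(p)\gamma)<\infty$, then*
$$
Z\int_{|x|<r}\frac{\rho_\gamma}{|x|}\le\operatorname{tr}\big[(T-t)(p)\,\gamma\big]+CR .
$$

*Proof.* Where $T\le\varepsilon c^2$, identity (1) gives $t\le(1-\varepsilon)(1+\varepsilon/2)T$. Elsewhere $t\le\varepsilon c^2/2\le T/2$. In both cases
$$
T-t\ge\varepsilon T/2. \tag{12}
$$
Since $\kappa_0<\kappa_*$, we can fix $M>1$, depending only on $\kappa_0$, such that
$$
(1+M^{-1})^2\,\kappa_0/\kappa_*\le1-M^{-1}.
$$
Let $\Pi=\mathbf 1\{T(p)\le Mc^2\}$, and put $\gamma_<=\Pi\gamma\Pi$ and $\gamma_>=(1-\Pi)\gamma(1-\Pi)$. Both operators lie between $0$ and $\Lambda$, because $\Pi$ commutes with $\Lambda$. Call their densities $\rho_<$ and $\rho_>$. Splitting each eigenfunction of $\gamma$ as $u=(1-\Pi)u+\Pi u$ and applying the Cauchy–Schwarz inequality gives
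$$
\rho_\gamma\le(1+M^{-1})\rho_>+(1+M)\rho_< . \tag{13}
$$

*High momenta.* Where $T>Mc^2$ we have $t\le c^2\le T/M$. By (A) and the choice of $M$,
$$
\begin{aligned}
(1+M^{-1})Z\int\frac{\rho_>}{|x|}&\le(1+M^{-1})\frac{\kappa_0}{\kappa_*}\operatorname{tr}\big[(T(p)+c^2)\gamma_>\big]\\
&\le(1-M^{-1})\operatorname{tr}\big[T(p)\gamma_>\big]\le\operatorname{tr}\big[(T-t)(p)\,\gamma_>\big].
\end{aligned}
$$

*Low momenta.* Where $T\le Mc^2$, identity (1) gives $\xi^2\le(2+M)T$. By (B) and (12),
$$
\varepsilon K(\rho_<)\le C_1\operatorname{tr}\big[(T-t)(p)\,\gamma_<\big],
$$
with $C_1$ depending only on $M$. Now (4), with $s=r$ and $\eta=\varepsilon/(C_1(1+M))$, gives
$$
(1+M)Z\int_{|x|<r}\frac{\rho_<}{|x|}\le\operatorname{tr}\big[(T-t)(p)\,\gamma_<\big]+CR .
$$

Add the two estimates and use (13). The two traces sum to $\operatorname{tr}[(T-t)(p)\gamma]$, because $\Pi$ commutes with $(T-t)(p)$. ∎

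Now let $\psi\in H^{1/2}\cap\bigwedge^N\mathfrak H$ be normalized. Its one-particle density matrix $\gamma$ has trace $N$, and $0\le\gamma\le\Lambda$ by the Pauli principle. Put
$$
m(k,y)=\operatorname{tr}(\gamma P_{k,y})=\sum_{s=1}^4\langle f_{k,y}e_s,\gamma f_{k,y}e_s\rangle,\qquad\sigma=\rho_\gamma*g^2 .
$$
Lemma 1 gives $0\le m\le2$, and (8) gives $(2\pi)^{-3}\int m\,dk=\sigma(y)$.

**One-body terms.** The function $t$ is the minimum of a quadratic and a constant. Applying (9) to the quadratic gives $t*|\hat g|^2\le t+\frac12\|\nabla g\|_2^2$. Hence, by (8),
$$
\int t(k)\,m\,d\mu=\operatorname{tr}\big[(t*|\hat g|^2)(p)\,\gamma\big]\le\operatorname{tr}(t(p)\gamma)+CR .
$$
By (7),
$$
\int_{|x|\ge r}\frac{\rho_\gamma}{|x|}\le\int\rho_\gamma w=\int\sigma v=\int v(y)\,m\,d\mu .
$$
Combining these two bounds with Lemma 2, we obtain
$$
\operatorname{tr}(T(p)\gamma)-Z\int\frac{\rho_\gamma}{|x|}\ge\int\big(t(k)-Zv(y)\big)\,m\,d\mu-CR. \tag{14}
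$$

**Repulsion.** By (7),
$$
\sum_{i<j}\frac1{|x_i-x_j|}\ge\sum_{i<j}w(x_i-x_j)=D\Big(\sum_jg^2(\cdot-x_j)\Big)-\frac N2w(0).
$$
The argument of $D$ has expectation $\sigma$ in the state $\psi$. The functional $D$ is convex, since the Coulomb kernel is positive definite. Jensen's inequality and $Nw(0)\le CZ/r$ therefore give
$$
\Big\langle\psi,\sum_{i<j}\frac1{|x_i-x_j|}\,\psi\Big\rangle\ge D(\sigma)-CR. \tag{15}
$$

**The trial density.** Let $B=\{k:(1-\varepsilon)k^2\le\varepsilon Z^2\}$ be the ball on which $t$ is quadratic, and define
$$
\rho(y)=(2\pi)^{-3}\int_Bm(k,y)\,dk .
$$
Then $0\le\rho\le\sigma$. Hence $\rho$ is bounded, $\int\rho\le N$, and $D(\rho)\le D(\sigma)$.

For $k\notin B$ and $Z\ge Z_0$, with $Z_0$ large enough,
$$
Zv(y)\le CZ/r=CZ^{54/33}\le\tfrac12Z^{64/33}=t(k).
$$
So the region $k\notin B$ contributes a nonnegative amount to the integral in (14) and may be dropped. Add (14) and (15), apply (6) to $m\mathbf 1_B(k)$, and use $v\le|y|^{-1}$. This gives
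$$
\mathcal E(\psi)\ge(1-\varepsilon)\int_{k\in B}\frac{k^2}2\,m\,d\mu-Z\int\rho v+D(\rho)-CR\ \ge\ \mathcal F_{1-\varepsilon}(\rho)-CR .
$$
By (5), $E(c,N,Z)\ge E_{\rm TF}-CR$. Together with Section 4, this proves the theorem. Formula (2) follows because $25/11<7/3$. ∎

## 6. Remarks

**1. The case $\kappa=0$.** For $c=\infty$, put $T(\xi)=\xi^2/2$ and $n=(0,0,0,1)$. This is the Schrödinger atom with two spin states. The proof applies with $\Pi=1$, and (A) is not needed. The Lieb–Simon energy asymptotics for atoms is thus a special case of the argument.

**2. A sharper upper bound.** The upper bound in [CS] has remainder $O(Z^{20/9})$. For $N=Z$, the Thomas–Fermi minimizer has mass $Z$ and satisfies $\rho\le C(Z/|x|)^{3/2}$ [LS]. Inequality (11) holds for every $r>0$. Inserting the minimizer and taking $r=Z^{-3/5}$ gives the smaller remainder $O(Z^{11/5})$.
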